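# Two-dimensional field theories with an arbitrary tangential structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turaev classified two-dimensional homotopy quantum field theories with target $K(\pi,1)$ by crossed Frobenius $\pi$-algebras. We give an explicit algebraic classification of non-extended two-dimensional topological field theories for every tangential structure, with values in every symmetric monoidal category. It covers pin structures, and unoriented or $r$-spin surfaces with maps to an arbitrary space. We also extend Turaev's structure theorem for semisimple theories to all tangential structures and all characteristics.

## 1. Previous results and what is new

Turaev [T, Theorem 4.1] proved that oriented two-dimensional homotopy quantum field theories (HQFTs) with target $K(\pi,1)$ are equivalent to crossed Frobenius $\pi$-algebras. Following Rodrigues [R], we take a theory to be a symmetric monoidal functor. This weakens axiom (1.2.7) of [T], and it allows a theory to detect $\pi_2$ of the target.

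Großkopf [G] proved a groupoid version of Turaev's theorem with values in any symmetric monoidal category. The geometry has been generalized in three separate directions.

* **Targets with $\pi_2\neq0$.** Brightwell and Turner [BT] treated simply connected targets. Porter and Turaev [PT, P] classified the combinatorial "formal" oriented theories over a crossed module. Staic and Turaev [ST] attached an algebra to each oriented theory with arbitrary target, without proving a converse.
* **Nonorientable surfaces.** See [AN, TT] for the case without target, and [Ta, Sw, KT] for discrete symmetry groups.
* **Spin structures.** See Moore and Segal [MS] for spin, and Stern and Szegedy [SS] for $r$-spin structures and framings.

For pin surfaces there are constructions of examples [DG, Tz]. Theories extended down to points are classified in [Lu, SP, So], but a general theory need not extend to points.

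**Theorem 1 classifies theories for all tangential structures at once**, with no finiteness assumption on the target and no semisimplicity assumption. To my knowledge, no general classification was known when two of the three features above occur together. The new cases include $\mathrm{Pin}^\pm$ and $\mathrm{Pin}^c$ theories, and unoriented, $r$-spin and pin HQFTs with arbitrary target. Theorem 2 extends [T, Theorems 3.6 and 4.3], which concern oriented theories in characteristic zero.

Our axioms specialize to those of the papers above. In particular, the elements $u_h$ follow [PT], and pushing a hole through a crosscap is used in [KT]. The surgery on curves in Section 4 goes back to Lickorish [Li].

Besides elementary surface topology and obstruction theory, we use the following standard facts [E, FM].

* The mapping class groups of the disc and the Möbius band, relative to the boundary, are trivial.
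* The framed braid group is the mapping class group of a disc with round holes, where the outer boundary is fixed and the holes are permuted by translations. It is generated by half twists of adjacent holes and Dehn twists around holes.

## 2. The classification

### 2.1 Tangential structures

A *tangential structure* $\theta$ is a real rank-two vector bundle $E\to B$ over a connected CW complex. A $\theta$-structure on a surface $W$ is a bundle map $TW\to E$ that is an isomorphism on fibres. On a closed 1-manifold $M$ it is such a map $\mathbb R\oplus TM\to E$.

The morphisms of $\mathrm{Cob}_\theta$ are $\theta$-cobordisms, up to diffeomorphism and homotopy of the structure relative to the boundary. This is the homotopy category of the cobordism category of [GMTW]. A *theory* with values in a symmetric monoidal category $\mathcal V$ is a symmetric monoidal functor $\mathrm{Cob}_\theta\to\mathcal V$. Theories form a groupoid, because $\mathrm{Cob}_\theta$ has duals.

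Let $Y$ be the space of nonzero vectors of $E$, and let $F$ be its frame bundle. Up to homotopy, the first-vector map $F\to Y$ is the orientation double cover.

A *model* of $\theta$ is a connected subcomplex $B'\subset B$ such that $\pi_1B'\to\pi_1B$ is onto and $Y'=Y|_{B'}$ is aspherical. We allow $B$ to be replaced by a homotopy equivalent complex. **A model always exists**: take the 1-skeleton, since a circle bundle over a graph is aspherical. If $Y$ is aspherical, one can take $B'=B$.

Fix a model. Write $\theta'$ and $F'$ for the restrictions to $B'$, and choose a frame $f_0\in F'$. Paths are composed from left to right. We obtain:

* the group $G=\pi_1(Y')$;
* the orientation character $w:G\to\{\pm1\}$, with kernel $G_0=\pi_1(F',f_0)$;
* the class $z\in G_0$ of the loop $t\mapsto f_0\,e^{2\pi it}$, which satisfies $gzg^{-1}=z^{w(g)}$;
* the crossed module $\partial:H\to G$, where $H=\pi_2(Y,Y')=\pi_2(F,F')$.

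Elements of $G_0$ are *even* and the others are *odd*. Put $g*a=g\,a^{w(g)}g^{-1}$.

### 2.2 Algebras

We write morphisms of $\mathcal V$ using variables for their inputs. A change in the order of the variables means the symmetry of $\mathcal V$. The symbol $\operatorname{Tr}$ denotes the partial trace over the variable $x$.

**Definition.** A *$\theta$-algebra* consists of objects $C_a$ for $a\in G_0$, with an associative product $C_a\otimes C_b\to C_{ab}$, a unit $1:\mathbb 1\to C_1$, and morphisms

$$\varepsilon:C_{z^{-2}}\to\mathbb 1,\qquad \varphi_g:C_a\to C_{g*a}\quad(g\in G),$$
$$\xi_g:\mathbb 1\to C_{g^2z^{-1}}\quad(g\text{ odd}),\qquad u_h:\mathbb 1\to C_{\partial h}\quad(h\in H).$$

They satisfy the following axioms.

**(A1)** $\varphi$ is an action of $G$ that preserves $1$ and $\varepsilon$. Moreover, $\varphi_g(xy)=\varphi_g(x)\varphi_g(y)$ for even $g$, and $\varphi_g(xy)=\varphi_g(y)\varphi_g(x)$ for odd $g$.

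**(A2)** For $x\in C_a$, we have $xy=\varphi_a(y)\,x$ and $\varphi_{az}(x)=x$.

**(A3)** The pairing $\varepsilon(xy):C_a\otimes C_{a^{-1}z^{-2}}\to\mathbb 1$ is the evaluation of a duality.

**(A4)** For even $\alpha,\beta$ and $c\in C_{\alpha\beta\alpha^{-1}\beta^{-1}}$,
$$\operatorname{Tr}\big(x\mapsto c\,\varphi_\beta(x)\ \big|\ C_{\alpha z^{-1}}\big)=\operatorname{Tr}\big(x\mapsto\varphi_{\alpha^{-1}}(cx)\ \big|\ C_{\beta z^{-1}}\big).$$

**(A5)** $\varphi_k(\xi_g)=\xi_{kgk^{-1}}$ for even $k$, and $\varphi_k(\xi_g)=\xi_{k(gz)^{-1}k^{-1}}$ for odd $k$.

**(A6)** For $x\in C_a$, we have $\xi_g\,x=\varphi_g(x)\,\xi_{ga}$.

**(A7)** For odd $g,k$ and $c\in C_{k^{-2}g^{-2}}$,
$$\varepsilon(\xi_g\,\xi_k\,c)=\operatorname{Tr}\big(x\mapsto\varphi_{g^{-1}}(xc)\ \big|\ C_{gk}\big).$$

**(A8)** $u_1=1$, $\ u_hu_{h'}=u_{hh'}$, and $\varphi_g(u_h)=u_{(g\cdot h)^{w(g)}}$.

An isomorphism of $\theta$-algebras is a family of isomorphisms that preserves all these operations.

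**Theorem 1.** *For every tangential structure $\theta$, every model of $\theta$, and every symmetric monoidal category $\mathcal V$, evaluation on the standard cobordisms defined below is an equivalence between the groupoid of theories $\mathrm{Cob}_\theta\to\mathcal V$ and the groupoid of $\theta$-algebras in $\mathcal V$.*

### 2.3 Examples

If the structure group acts transitively on the unit circle, then $Y$ is the classifying space of the stabilizer of a vector. This gives the following models.

| Structure | $G$ | Odd elements | $z$ | $H$ |
|---|---|---|---|---|
| oriented | $1$ | none | $1$ | $1$ |
| unoriented | $\langle t\rangle\cong\mathbb Z/2$ | $t$ | $1$ | $1$ |
| $r$-spin (framed if $r=0$) | $\mathbb Z/r$ | none | a generator | $1$ |
| $\mathrm{Pin}^+$ | $\langle t,z\rangle\cong(\mathbb Z/2)^2$ | $t,\ tz$ | $z$ | $1$ |
| $\mathrm{Pin}^-$ | $\langle t\rangle\cong\mathbb Z/4$ | $t,\ t^3$ | $t^2$ | $1$ |

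For $\mathrm{Pin}^c$, take $\theta'=\mathrm{Pin}^+$. Then $H=\mathbb Z$ with trivial action, and $\partial$ sends a generator to $z$.

Adding a map to a connected complex $X$ multiplies $G$ by $\pi_1(X^1)$ and $H$ by $\pi_2(X,X^1)$, where $X^1$ is the 1-skeleton. For $X=K(\pi,1)$ one can simply multiply $G$ by $\pi$. In the oriented case only (A1)–(A4) then remain. These are Turaev's axioms, with $\eta(x,y)=\varepsilon(xy)$.

Here is a $\mathrm{Pin}^-$ example in complex super vector spaces. Take $C_1=\mathbb C$ and $C_z=\mathbb C\psi$, where $\psi$ has odd parity, and put
$$\psi^2=1,\quad\varphi_t\psi=i\psi,\quad\varepsilon(1)=1,\quad\xi_t=e^{i\pi/4},\quad\xi_{t^3}=e^{-i\pi/4}.$$
Axiom (A6) reads $\xi_t=i\xi_{t^3}$. Axiom (A7) reads $\xi_t^2=i$, $\xi_{t^3}^2=-i$ and $\xi_t\xi_{t^3}=1$. The two projective planes receive their Arf–Brown invariants $e^{\pm i\pi/4}$.

## 3. The algebra in $\mathrm{Cob}_{\theta'}$

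In Sections 3 and 4 all structures are $\theta'$-structures. Pictures are drawn in $\mathbb C$, with $1$ pointing east and $i$ north. We ignore positive rescalings of frames. "Planar" means orientable of genus zero.

### 3.1 Holonomy

Let $\ell$ be a structure on $W$. A *marked frame* is a tangent frame $q$ together with a homotopy class of paths in $F'$ from $\ell(q)$ to $f_0$. Markings can be transported along paths of frames.

A *lift* of a path in $W$ is a nonzero tangent vector field along it. If a lift joins the first vectors of two marked frames, applying $\ell$ gives its *holonomy* in $G$. The holonomy is even exactly when the path carries the orientation of the first frame to that of the second. The definition of $z$ gives the following rule.

> **Turning rule.** Adding $m$ full turns to a lift, measured in the orientation of the final frame, multiplies its holonomy on the right by $z^m$.

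**Lemma 1.** *Let $W$ be connected with nonempty boundary, and consider two structures on $W$.*

*(a) Mark one frame for both structures. If their holonomies agree on lifts of generators of $\pi_1W$, then they are homotopic.*

*(b) Suppose they agree on $\partial W$, and mark a frame on each boundary circle. If their holonomies agree on lifts of generators of the fundamental groupoid on these points, then they are homotopic relative to $\partial W$.*

*Proof.* By the turning rule, all holonomies agree. Structures are sections of a bundle with fibre $F'$. Over an arc with fixed ends, a section is determined up to homotopy by its holonomy, since $F'\to Y'$ is a covering up to homotopy. This gives the homotopy over a (relative) 1-skeleton. It extends over the 2-cells because $\pi_2F'=0$. ∎

### 3.2 Planar cobordisms

The frame $(1,i)$ identifies structures on subsets of $\mathbb C$ with maps to $F'$. In pictures, $\operatorname{hol}$ denotes the holonomy of the constant vector $1$.

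For $a\in G_0$, choose a based loop $\lambda_a$ in $F'$ that represents $a$, with $\lambda_1$ constant. Let $S_a$ be the unit circle, cooriented outwards, with structure $\lambda_a$. Its frame $(1,i)$ at the point $1$ is marked by the constant path. By the turning rule,

$$\text{the normal vector field along }S_a\text{ has holonomy }az.\tag{1}$$

Every structured circle is isomorphic to some $S_a$. This also holds in $\mathrm{Cob}_\theta$, since the pair $(F,F')$ is 1-connected. We may therefore restrict both categories to disjoint unions of the $S_a$.

Call a connected planar cobordism $P:S_{a_1}\sqcup\dots\sqcup S_{a_n}\to S_b$ *rooted*; here $n\ge0$. Identify $P$ with the unit disc with $n$ equal round holes centred on the imaginary axis, numbered from north to south. The outer circle is parametrized by the identity, and each hole by $\zeta\mapsto p+r\zeta$ or $\zeta\mapsto p+r\bar\zeta$. All base points are then easternmost points.

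Let $g_j$ be $\operatorname{hol}$ of the segment from $1$ to the base point of hole $j$. That hole is parametrized by a reflection exactly when $g_j$ is odd. We have $b=\prod_j g_j*a_j$. Any labels $g_j,a_j$ occur, and they determine the structure by Lemma 1.

Define the unit by $n=0$, the morphism $\varphi_g$ by $n=1$ and $g_1=g$, and the product by $n=2$ and $g_1=g_2=1$. Inserting a rooted cobordism into hole $j$ multiplies its labels on the left by $g_j$. It also reverses their order when $g_j$ is odd. This proves associativity, the unit laws, and (A1) apart from the statement about $\varepsilon$. It also gives

$$P=\varphi_{g_1}(x_1)\cdots\varphi_{g_n}(x_n).\tag{2}$$

Formula (2) can be read intrinsically. A *star* is a family of embedded arcs from the outgoing base point to the incoming base points. The arcs are disjoint except at their start, and are normal to the boundary at their ends. Order them from right to left as one enters $P$, using the orientation of the outgoing frame. Every star is, up to isotopy, the standard one for some identification as above. Then **$g_j$ is the holonomy of minus the velocity vector of arc $j$.**

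Two identifications differ by a framed braid. The generators act as follows.

* A half twist routes the arc to hole $j+1$ around the north and west of hole $j$. This arc turns left by $\pi$ and then right by $\pi$, so no power of $z$ appears. The two inputs are exchanged, and their labels become $\big((g_j*a_j)g_{j+1},\ g_j\big)$.
* A Dehn twist makes arc $j$ go once around its hole, turning once in the same sense. Its label becomes $g_j(a_jz)^{\pm1}$.

Thus (A2) holds. Furthermore, **any two expressions (2) for the same $P$ are related by (A1) and (A2).**

Consider the exterior disc $|\zeta|\ge1$ in the Riemann sphere. The coordinate $-1/\zeta$ has derivative $\zeta^{-2}$, so in this coordinate the loop $\lambda_a$ has class $az^2$. Hence a disc $S_a\to\varnothing$ exists exactly when $a=z^{-2}$, and it is then unique. Call it $\varepsilon$. Uniqueness gives $\varepsilon\varphi_g=\varepsilon$.

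The cobordism $\varepsilon(xy)$ is an annulus, that is, a bent cylinder. Every structured cylinder is invertible, so (A3) holds.

### 3.3 Crosscaps

Form a Möbius band from $\{r\le|\zeta|\le1\}$ by gluing the inner circle to itself with $\iota(\zeta)=-r^2/\bar\zeta$. At $re^{it}$ we have $d\iota(v)=e^{2it}\bar v$. So the vector $1$ passes unchanged through the crosscap along the real axis.

Consider two loops based at $1$, both lifted with the constant vector $1$.

* The loop $L$ goes west through the crosscap and returns on its south side.
* The loop $U$ goes around the north side and returns east through the crosscap.

The map $\iota$ takes the northern semicircle with vector $1$ to the southern semicircle with vector $e^{2it}$, where $0\le t\le\pi$. Also, $UL$ is the boundary loop. So if $\operatorname{hol}(L)=g$, then

$$\operatorname{hol}(U)=gz,\qquad\operatorname{hol}(UL)=gzg=g^2z^{-1}.\tag{3}$$

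Every odd $g$ occurs, since the band retracts to a circle. By Lemma 1, this defines a morphism $\xi_g:\varnothing\to S_{g^2z^{-1}}$. Since the mapping class group of the band is trivial, **every Möbius band $\varnothing\to S_a$ equals $\xi_g$ for exactly one $g$.**

Composing with $\varphi_k$ conjugates holonomies by $k$. If $k$ is odd, it also reflects the band, and complex conjugation takes $L$ to $U^{-1}$. This proves (A5).

### 3.4 Cutting, and the three remaining relations

A *curve* is a simple closed curve in the interior of a surface. A *cut system* is a finite family of disjoint curves whose complementary components are planar. *Cutting data* for a curve are the following choices.

* For a two-sided curve, we choose a coorientation, a parametrization, and a homotopy of the structure along the curve to some $S_a$.
* For a one-sided curve, we choose a parametrization of a thin Möbius neighbourhood, and a homotopy of its structure to some $\xi_g$.

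These homotopies extend to the surface with support near the curves. A cut system with data presents a cobordism as follows: take a union of planar cobordisms, insert crosscaps $\xi_g$, and take a partial trace for each two-sided curve. Data can be transported along diffeomorphisms, isotopies, and homotopies of the structure, without changing this presentation.

**Lemma 2.** *Relations (A4), (A6) and (A7) hold in $\mathrm{Cob}_{\theta'}$. The two sides of each come from two cut systems on one surface $N$. These systems contain curves $\gamma$ and $\delta$, respectively, which meet transversally once, and $N$ is a regular neighbourhood of $\gamma\cup\delta$.*

*Conversely, suppose two curves in a structured surface meet transversally once. Then their regular neighbourhood, with the two curves, is one of these up to diffeomorphism and homotopy of the structure.*

*Proof.* **Two two-sided curves: (A4).** Take $\mathbb C/(\mathbb Z+i\mathbb Z)$ with a hole at $(-1+i)/2$, and mark the frame $(1,i)$ at $0$. Let $\alpha$ and $\beta$ be $\operatorname{hol}$ of the northward and westward loops. Mark the frame of the hole by transport along the segment from $0$. The hole then has label $\alpha\beta\alpha^{-1}\beta^{-1}$.

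By (1), the vertical circle is $S_{\alpha z^{-1}}$. Cut along it. Use the star that heads west from $0$, with its first arc to the hole and its second along the horizontal loop. By (2), the resulting pair of pants is $c\,\varphi_\beta(x)$.

Now turn the frame at $0$ through $\pi/2$, and cut instead along the horizontal circle $S_{\beta z^{-1}}$. Use the star that heads south, with its first arc to the hole at $(-1-i)/2$ and its second along the vertical loop. On each arc the quarter turns cancel, so both labels are $\alpha^{-1}$. This pair of pants is $\varphi_{\alpha^{-1}}(cx)$. Taking traces gives (A4).

**Two one-sided curves: (A6).** Take the unit disc with a crosscap at $0$ and a small hole on the positive real axis. Give it the structure $\xi_gx$. Here we use the star whose first arc passes north of the hole to the crosscap, and whose second arc $A$ goes straight to the hole. Thus $\operatorname{hol}(A)=1$ and $\operatorname{hol}(U)=gz$.

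Push the hole west along the real axis through the crosscap, and transport the structure with it. This can be done by a diffeomorphism supported in a thin strip around the track. It moves points lengthwise along the strip, so it does not turn the vector $1$. The hole now lies west of the crosscap and is parametrized by a reflection.

Take the new star whose first arc $A'$ passes north of the crosscap to the hole, and whose second arc goes straight to the crosscap. Let $U'$ be the new northern loop of the crosscap, and write $\operatorname{hol}(U')=g'z$. The arc $A'$ is homotopic to $U'$ followed by the image of $A$. Hence $\operatorname{hol}(A')=g'z$.

The old loop $U$ can be drawn outside the strip. It goes around the western end, enters the crosscap just south of the strip, and emerges just north of it. In the new picture it is the counterclockwise loop around the hole, based along $A'$, followed by $U'$. Therefore
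$$gz=(g'z)\,a^{-1}\,(g'z)^{-1}\cdot g'z,$$
and so $g'=ga$. The surface is thus $\varphi_{gaz}(x)\,\xi_{ga}$, which equals $\varphi_g(x)\,\xi_{ga}$ by (A2).

The old and new cores of the crosscap agree outside the strip, and they pass on opposite sides of the hole. Being one-sided, they meet once after a small isotopy. The two boundary circles lie in different complementary regions, so $N$ is a regular neighbourhood of the two cores.

**One curve of each kind: (A7).** Draw $\varepsilon(\xi_g\xi_kc)$ as in (2), with crosscap 1, crosscap 2 and the hole in order from north to south. Let $o=1$ be the base point to their east.

Let $\delta$ be a counterclockwise oval that heads north at $o$, passes west through crosscap 1, and returns east through crosscap 2. It is two-sided and meets the core $\gamma$ of crosscap 1 once. Cutting along $\delta$ gives a pair of pants.

By (3), $\operatorname{hol}(\delta)=\operatorname{hol}(L_1U_2)=gkz$. The oval turns by $\pi$ on the east side and by $\pi$ on the west side. These turns cancel, because the crosscaps reverse the transported orientation. By (1), $\delta$ is therefore $S_{gk}$, with base frame $(1,i)$ at $o$.

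Take a star of two parallel arcs that start west from $o$, inside the oval. They enter crosscap 1 just south of $\delta$ and emerge just north of it. They then make one full clockwise turn, passing north and east of the oval. The inner arc ends at $o$, arriving from the east. The outer arc continues further south and ends at the hole.

Each arc has $\operatorname{hol}$ equal to $\operatorname{hol}(U_1^{-1})=(gz)^{-1}=g^{-1}z$. By the turning rule, each has label $g^{-1}$. The inner arc is on the right after the crosscap, so it is on the left at the start and comes second. The pair of pants is therefore
$$\varphi_{g^{-1}}(c)\,\varphi_{g^{-1}}(x)=\varphi_{g^{-1}}(xc).$$
Taking the trace gives (A7). By Euler characteristic, $N$ is a regular neighbourhood of $\gamma\cup\delta$.

**The converse.** A regular neighbourhood of two curves that meet once is a plumbing of two bands. Its diffeomorphism type, with the curves, depends only on which bands are twisted. So it is one of the three surfaces above.

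The base frame can be marked if $F'$ is connected. Otherwise all structured surfaces are orientable, and we can arrange this by reflecting the torus. By Lemma 1(a), the structure is determined up to homotopy by the holonomies $(\alpha,\beta)$, $(g,a)$ or $(g,k)$ of free generators. All values of the appropriate parities occur above. ∎

## 4. From an algebra to a $\theta'$-theory

Let $C$ satisfy (A1)–(A7). We construct a theory $Z':\mathrm{Cob}_{\theta'}\to\mathcal V$ with $Z'(S_a)=C_a$.

**Step 1: rooted cobordisms.** Define $Z'(P)$ by (2). It is well defined by Section 3.2. It respects the insertion of one rooted cobordism into another, by associativity, the unit laws and (A1).

**Step 2: planar cobordisms.** Let $Q$ be connected and planar with no outputs. Removing a disc writes $Q=\varepsilon\circ P$ with $P$ rooted. Put $Z'(Q)=\varepsilon\circ Z'(P)$.

Any two discs in $Q$ are ambient isotopic as subsets. So two choices of $P$ differ by composition with a cylinder, which is some $\varphi_g$. Since $\varepsilon\varphi_g=\varepsilon$, the value $Z'(Q)$ is well defined.

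For a connected planar cobordism with outputs, bend all outputs into inputs with the pairings $\varepsilon(xy)$. Evaluate the result, and bend back in $\mathcal V$ using (A3). This agrees with Step 1 for rooted $P$, since $\varepsilon(P(x_1,\dots,x_n)\,y)$ is already $\varepsilon$ composed with a rooted cobordism. Extend $Z'$ to disjoint unions by tensor products. We claim:

$$Z'\text{ respects gluing two distinct connected planar cobordisms along one circle.}\tag{4}$$

Indeed, bend all the other outputs into inputs. One cobordism becomes rooted and the other becomes $\varepsilon\circ P$, so Step 1 applies.

**Step 3: the value of a cut system.** A cut system $\Gamma$ with data on a cobordism $W$ gives a morphism $Z_\Gamma(W)$. To obtain it, evaluate the planar pieces, insert the $\xi_g$ of $C$, and take the partial traces.

A curve added to $\Gamma$ separates a planar piece. By (4), adding it with any data does not change the value.

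It follows that the value does not depend on the data for a two-sided curve. Indeed, put two choices on parallel copies of the curve, and compare each with the system that contains both copies.

For a one-sided curve, it suffices to compare choices on nested Möbius neighbourhoods, with outer label $g$ and inner label $g'$. The annulus between them is some $\varphi_k$, and $\varphi_k(\xi_{g'})=\xi_g$ in $\mathrm{Cob}_{\theta'}$. By the uniqueness of crosscap labels, this equation is an instance of (A5). So it holds in $C$, and (4) shows that the two values agree.

Hence $Z_\Gamma(W)$ depends only on the isotopy class of $\Gamma$.

**Step 4: independence of the cut system.** Use induction on
$$\rho(W)=\sum_{V}\big(2-\chi(V)-\#\pi_0(\partial V)\big),$$
where $V$ runs over the components of $W$. If $\rho(W)=0$, every system gives the value of the empty system.

Suppose $\rho(W)>0$. Every cut system contains a nonseparating curve, since otherwise the planar pieces would be glued along a forest. Cutting along a nonseparating curve $\gamma$ lowers $\rho$. By induction, all systems that contain $\gamma$ give the same value $Z_\gamma$.

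We show that $Z_\gamma=Z_\delta$ for all nonseparating curves $\gamma$ and $\delta$. Make them transverse, and use induction on $n=|\gamma\cap\delta|$.

* If $n=0$, some cut system contains both curves.
* If $n=1$, let $N$ be a regular neighbourhood of $\gamma\cup\delta$. Take $\partial N$ together with a cut system of the complement of $N$. Complete it inside $N$ in the two ways given by Lemma 2. The two values arise by inserting the two sides of (A4), (A6) or (A7) into the same expression, so they agree.
* If $n\ge2$, choose an arc $b\subset\delta$ between consecutive intersection points. Its endpoints divide $\gamma$ into arcs $a_1$ and $a_2$. In $H_1(W,\partial W;\mathbb F_2)$,
$$[a_1\cup b]+[a_2\cup b]=[\gamma]\ne0.$$
So one of these two curves, say $\gamma'$, is nonseparating. It is isotopic to a curve that meets $\gamma$ at most once. It is also isotopic to a curve that meets $\delta$ at most $n-1$ times: there are at most $n-2$ intersections away from $b$, and at most one near $b$. Hence $Z_\gamma=Z_{\gamma'}=Z_\delta$.

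Call the common value $Z'(W)$. Since cut systems and their data can be transported, it depends only on the morphism $W$.

To evaluate a composite, use a cut system that contains the circles along which it is glued. This shows that $Z'$ respects composition. It respects identities, tensor products and symmetries by construction. It sends each standard cobordism to the corresponding operation of $C$.

## 5. From $\theta'$ to $\theta$

For $h\in H$, let $D_h:\varnothing\to S_{\partial h}$ be the unit disc whose structure is a map $(D^2,S^1)\to(F,F')$ that represents $h$ and has boundary $\lambda_{\partial h}$.

Since $\pi_2F'=0$, the fillings of $\lambda_a$ in $F$, up to homotopy relative to the boundary, correspond bijectively to $\partial^{-1}(a)$. The mapping class group of the disc is trivial. Hence every $\theta$-disc $\Delta:\varnothing\to S_a$ equals $D_h$ for exactly one $h$.

The $D_h$ satisfy (A8). This follows from the definitions of the product and the $G$-action on $\pi_2(Y,Y')$, together with the fact that reflecting a disc inverts its class. So the standard cobordisms form a $\theta$-algebra in $\mathrm{Cob}_\theta$, and every theory gives a $\theta$-algebra in $\mathcal V$.

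Conversely, let $C$ be a $\theta$-algebra, and let $Z'$ be the theory of Section 4. Put $u(D_h)=u_h$. Axiom (A8) holds both for the $D_h$ and for the $u_h$. By (2), for every rooted $\theta'$-cobordism $P$ with $n\ge0$ inputs,

$$u\big(P\circ(\Delta_1\sqcup\dots\sqcup\Delta_n)\big)=Z'(P)\circ\big(u(\Delta_1)\otimes\dots\otimes u(\Delta_n)\big).\tag{5}$$

Suppose a $\theta$-structure $\ell$ on a cobordism $W$ is a $\theta'$-structure outside the interiors of disjoint discs $\Delta_1,\dots,\Delta_n\subset\operatorname{int}W$. Make their boundaries standard by $\theta'$-homotopies. Define the *value* by applying $Z'$ to the complement and inserting the $u(\Delta_j)$. By (5), none of the following changes the value:

1. changing the standardization of the circles $\partial\Delta_j$;
2. a homotopy of $\ell$, relative to $\partial W$, that remains a $\theta'$-structure outside the interiors of the discs;
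3. replacing some of the discs, possibly none, by one disc that contains them and misses the others.

In the first two cases, the discs and their complement change by mutually inverse $\theta'$-cylinders.

**Lemma 3.** *Every morphism of $\mathrm{Cob}_\theta$ between standard objects has such a presentation, and the value depends only on the morphism.*

*Proof.* Triangulate $W$ and thicken the triangulation to a handle decomposition. Let $W_0$ be a neighbourhood of $\partial W$ and the vertices. Let $W_1$ be the union of $W_0$ with one 1-handle for each interior edge. The remaining 2-handles correspond to the triangles, and each 1-handle borders two distinct 2-handles.

Call a structure *good* if it is a $\theta'$-structure on $W_1$. Since $(F,F')$ is 1-connected, every structure is homotopic to a good one relative to $\partial W$. Evaluate good structures using the 2-handles as discs.

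Let $\ell_t$ be a homotopy, relative to $\partial W$, between good structures $\ell_0$ and $\ell_1$. We show that their values agree. We use that restricting structures to $W_0$ or to $W_1$ is a fibration.

The space $W_0$ deformation retracts to $\partial W$ and finitely many points. So $\ell_t|_{W_0}$ is homotopic, relative to its ends and to $\partial W$, to a path of $\theta'$-structures. Starting at $\ell_0$, extend this path first to $\theta'$-structures on $W_1$, and then to $W$. By (2) in the list above, the value stays constant. The endpoint is homotopic to $\ell_1$ relative to $W_0$. We may therefore assume that $\ell_t$ is constant on $W_0$.

Now perform the homotopy $\ell_t$ on one 1-handle at a time. Extend each step with support in the disc formed by that handle and its two adjacent 2-handles. By (3) in the list, we may compute the value using a slight enlargement of this disc in place of the two 2-handles. So each step preserves the value. The final structure is homotopic to $\ell_1$ relative to $W_1$, and hence has the same value as $\ell_1$.

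Finally, any finite family of disjoint discs can be moved into the interiors of the 2-handles by an ambient isotopy. By (3) in the list, every presentation has the value of a homotopic good structure. The value is therefore independent of the presentation and invariant under homotopy. Diffeomorphisms carry presentations to presentations, so it is also invariant under diffeomorphism. ∎

**Proof of Theorem 1.** Let $Z(W)$ be the value from Lemma 3. Presentations can be glued and placed side by side, so $Z$ is a symmetric monoidal functor. Its algebra is $C$. Thus evaluation is essentially surjective.

An isomorphism of theories is determined by its components on the $S_a$, so evaluation is faithful.

Sections 4 and 5 express every cobordism through standard cobordisms and the copairings dual to $\varepsilon(xy)$. An isomorphism of algebras preserves the standard operations. It also preserves the copairings, because a pairing determines its copairing. It is therefore natural with respect to all cobordisms, and evaluation is full. ∎

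## 6. Split theories

Let $\mathcal V$ be the category of vector spaces or super vector spaces over any field $K$, and write $C=\bigoplus_aC_a$. Call a theory *split* if:

* $C_1\cong K^n$ as an algebra, with even parity; and
* $C_{z^{-2}}$ contains an invertible element of $C$.

The second condition is automatic when $z^2=1$. For oriented theories with target $K(\pi,1)$, split therefore means semisimple in the sense of [T].

A theory is *invertible* if its values are lines and isomorphisms. For a finite covering $p:\tilde B\to B$, the *transfer* of a theory for $p^*E$ is the theory for $E$ obtained by summing over all lifts of the structure, as in [T, §1.5].

**Theorem 2.** *For every $\theta$ and every field $K$, a theory is split if and only if it is a finite direct sum of transfers of invertible theories along finite connected coverings of $B$.*

*Proof.* Let $C$ be split. By (A2), the primitive idempotents of $C_1$ are central in $C$ and are fixed by $\varphi_z$. They are also fixed by $\varphi_{\partial h}$, because $u_he=\varphi_{\partial h}(e)u_h$ and $u_h$ is invertible. So $G$ permutes them through $G/\langle z,\partial H\rangle=\pi_1B$. Splitting $C$ according to the orbits, we may assume that this action is transitive.

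Fix a primitive idempotent $e$, with stabilizer $G_e$. This subgroup determines a finite connected covering of $B$, with model $(G_e,w,z,H)$. By (A2) and (A6),
$$eC_a=0\quad\text{for }a\notin G_e,\qquad e\,\xi_g=0\quad\text{for }g\notin G_e.\tag{6}$$
The summand $eC$ is an algebra for this covering. For (A4) and (A7), note that when $c\in eC$, the maps being traced have image in $eC$.

We show that $eC$ defines an invertible theory. For even $a\in G_e$, apply (A4) with $\alpha=az$, $\beta=z$ and $c=e$. This gives
$$\operatorname{Tr}(\varphi_z\mid eC_a)=\operatorname{Tr}(\varphi_{(az)^{-1}}\mid Ke)=1,$$
so $eC_a\neq0$.

Let $0\ne x\in eC_a$. By (A3), some product $xy$ is a nonzero element of $eC_{z^{-2}}$. This space is a line spanned by an invertible element of $eC$. So $x$ has a right inverse $x'\in eC_{a^{-1}}$. Then $x'x$ is a nonzero idempotent of $Ke$, and hence equals $e$. Thus $x$ is invertible in $eC$, and $eC_a=Kx$.

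The elements $eu_h$ are nonzero by (A8). The elements $e\xi_g$ with $g\in G_e$ are nonzero by (A7), whose right side is the trace of an automorphism of a line when $0\ne c\in eC$. So all the operations of $eC$ are isomorphisms of lines, and its theory is invertible.

Now consider the transfer of any invertible theory along a finite connected covering. The lifts of the unit disc form a basis of orthogonal idempotents of its $C_1$, and $G$ permutes them transitively. The summand belonging to the base sheet is the algebra of the given theory. Each summand has an invertible element of degree $z^{-2}$, so the transfer is split.

It remains to see that $eC$ determines $C$. Let $C'$ be another split algebra with transitive action and with an idempotent $e'$ that has the same stabilizer. Let $f:eC\to e'C'$ be an isomorphism. Extend it by $\varphi_gf\varphi_g^{-1}$ on $\varphi_g(e)C$. This is well defined because $f$ is $G_e$-equivariant. The extension preserves the product, the unit, $\varepsilon$ and the action by (A1). It preserves the $\xi_g$ by (A5) and (6), and the $u_h$ by (A8).

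By Theorem 1, the theory of $C$ is therefore the transfer of the theory of $eC$. ∎
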